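# A short proof of the Friedman–Soukup theorem on the complexity of $\aleph_1$-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Soukup proved that, under $V=L$, the classes of Aronszajn and Suslin trees are $\Pi^1_1$-complete, the class of special Aronszajn trees is $\Sigma^1_1$-complete, and the class of Kurepa trees is $\Pi^1_2$-complete. We give a short proof in which all four reductions come from one system of guesses for clubs. It also yields their reductions from $\diamondsuit^+$.

## 1. Introduction

The space $\omega_1^{\omega_1}$ has the topology generated by countable initial segments. A set is $\Sigma^1_1$ if it has the form $\{x:\exists z\,(x,z)\in P\}$ with $P$ closed, and $\Pi^1_1$ if its complement is $\Sigma^1_1$. It is $\Pi^1_2$ if it has the form $\{x:\forall y\,\exists z\,(x,y,z)\in P\}$ with $P$ closed. Completeness refers to continuous reductions. Orders on $\omega_1$ are identified with points of the space by a pairing function.

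An $\aleph_1$-tree has height $\omega_1$ and countable levels. It is *Aronszajn* if it has no uncountable branch, and *Suslin* if it also has no uncountable antichain. It is *special* if it is a countable union of antichains, and *Kurepa* if it has at least $\aleph_2$ uncountable branches. The corresponding sets of trees on $\omega_1$ are $\mathrm{AT}$, $\mathrm{ST}$, $\mathrm{sAT}$ and $\mathrm{KT}$.

By a *binary tree* we mean a downward closed $\aleph_1$-tree $T\subseteq 2^{<\omega_1}$ in which every node has two immediate successors and has extensions on all higher levels. We write $|t|$ for the height of $t$ and $T_\beta$ for the $\beta$th level. All our reductions produce binary trees. So it does not matter whether the four classes are restricted to rooted, splitting, pruned trees, as they are in [6].

We prove the following theorems of Friedman and Soukup [6].

**Theorem A.** *Assume $V=L$. Then $\mathrm{AT}$ and $\mathrm{ST}$ are $\Pi^1_1$-complete, $\mathrm{sAT}$ is $\Sigma^1_1$-complete, and $\mathrm{KT}$ is $\Pi^1_2$-complete.*

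**Theorem B.** *Assume $\diamondsuit^+$. To each $X\subseteq\omega_1$ one can assign binary trees $B^X$ and $S^X$, whose levels below $\beta$ depend only on $X\cap\beta$, such that:*

1. *if $X$ is stationary, both trees are Suslin;*
2. *if $X$ is nonstationary, $B^X$ has an uncountable branch and $S^X$ is a special Aronszajn tree.*

Recall that $\diamondsuit^*$ asserts that there are countable families $\mathcal A_\alpha\subseteq\mathcal P(\alpha)$, $\alpha<\omega_1$, such that for each $E\subseteq\omega_1$ there is a club $C$ with $E\cap\alpha\in\mathcal A_\alpha$ for all $\alpha\in C$. The principle $\diamondsuit^+$ also requires $C\cap\alpha\in\mathcal A_\alpha$ for $\alpha\in C$. By Jensen's theorem, both hold in $L$ (see [3]).

### The previous proof, and what is new

The only earlier proof I know is that of [6]; I refer to its arXiv version. What is new here is the proof, which is simpler in four respects.

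* **Kurepa trees.** In [6], triples of ordinals are ordered by elementary embeddings between levels of $L$. A tree of functions is derived from this order, and its branches are identified through direct limits. Our tree has a one-line definition, and one Skolem hull argument bounds the number of its branches.
* **Special trees.** In [6], rational-valued specializing maps are paired with error bounds. Countably many such pairs are extended simultaneously, and a global pair is then assembled by a definability argument. We neither guess nor extend specializing maps. We number each level arbitrarily, and a pigeonhole argument makes the numbering finite-to-one on chains within a club of levels.
* **No oracle.** In [6], the trees for Theorem B are built inside a chain of elementary submodels. Our trees need not belong to any model, so there is no definability to check.
* **No imported completeness theorem.** The proof in [6] quotes the $\Pi^1_1$-completeness of stationarity in $L$ ([4]; see also [5, 7]). Here the argument that bounds the branches also supplies the stationary set we need.

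The separate results of [6] on the Baire property and on forcing models are neither used nor discussed.

Several ingredients are classical. Clubs of Skolem hulls, sealing of antichains, and Kurepa families of guessed sets go back to Jensen and Solovay (see [3, 8]). Lemma 3(b) is a form of the reflection argument behind Devlin's $\diamondsuit^\sharp$ [2] and behind [4, 5, 7]. Following least extensions along a club is taken from [6]; compare [1]. Finite-to-one functions along branches are familiar from Todorcevic's $\rho_1$ [9].

## 2. Systems of guesses

**Definition.** A *system* is a sequence $D=(D_\alpha)$, indexed by the countable limit ordinals, in which $D_\alpha$ is a countable, possibly empty, family of subsets of $\alpha$. A set $c\subseteq\omega_1$ is *guessed* if
$$c\cap\alpha\in D_\alpha\quad\text{for every limit }\alpha<\omega_1\text{ with }\sup(c\cap\alpha)=\alpha .$$
A *thread* is a guessed club of limit ordinals. Put $Z(D)=\{\alpha:D_\alpha=\emptyset\}$.

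A set $c$ is guessed if and only if $c\cap\beta$ is guessed for every $\beta<\omega_1$. Whether a subset of $\beta$ is guessed depends only on the $D_\alpha$ with $\alpha\le\beta$.

The theorems follow from two independent propositions, proved in Sections 3 and 4.

**Proposition 1.** *Assume $\diamondsuit^*$. To each system $D$ one can assign binary trees $K(D)$, $B(D)$ and $S(D)$, whose levels below $\beta$ depend only on $D\restriction\beta$, such that:*

1. *the uncountable branches of $K(D)$ correspond bijectively to the guessed sets;*
2. *if $Z(D)$ is stationary, then $B(D)$ and $S(D)$ are Suslin;*
3. *if $D$ has a thread, then $B(D)$ has an uncountable branch and $S(D)$ is special.*

**Proposition 2.** *Assume $V=L$, and let $A\subseteq\omega_1^{\omega_1}$ be $\Pi^1_2$. To each $x$ one can assign a system $D^x$, with $D^x_\alpha$ depending only on $x\restriction\alpha$, such that:*

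1. *if $x\in A$, then $D^x$ has at least $\aleph_2$ threads;*
2. *if $x\notin A$, then $D^x$ has at most $\aleph_1$ guessed sets;*
3. *if $x\notin A$ and $A$ is $\Sigma^1_1$, then $Z(D^x)$ is stationary.*

**Numbers and codes.** Fix a well-order of the hereditarily countable sets. Every choice in the tree constructions is made by taking the least suitable object. In particular, for each level of a binary tree we choose an injection $\nu:T_\beta\to\omega$, and call $\nu(t)$ the *number* of $t$.

List the nodes by height, and within each level by number. The list has length $\omega_1$, and the position of $t$ is its *code*. This turns $T$ into a tree on $\omega_1$. The code of $t$ is at least $|t|$ and depends only on $T_{\le|t|}$. Hence the tree order on the codes below $\beta$ depends only on $T_{<\beta}$.

**Proof of Theorem A.** For $A$ as in Proposition 2, the maps sending $x$ to the coded trees $K(D^x)$, $B(D^x)$ and $S(D^x)$ are continuous, because $x\restriction\beta$ determines their orders on $\beta$. The first map reduces $A$ to $\mathrm{KT}$.

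Suppose that $A$ is $\Sigma^1_1$. If $x\in A$, then $S(D^x)$ is special and $B(D^x)$ is not Aronszajn. If $x\notin A$, then both trees are Suslin, hence Aronszajn and not special. So $x\mapsto S(D^x)$ reduces $A$ to $\mathrm{sAT}$, and $x\mapsto B(D^x)$ reduces the complement of $A$ to both $\mathrm{AT}$ and $\mathrm{ST}$.

The upper bounds are routine. Under CH, the closed set $P$ in the definitions may be replaced by a Borel set, where Borel sets allow unions of size $\aleph_1$ (see [5]). First-order properties of structures on $(\omega_1,<)$ are Borel. So is "$t$ has height $\alpha$": it says that one of the at most $\aleph_1$ maps $\alpha\to\omega_1$ is an isomorphism onto the predecessors of $t$. Thus being an $\aleph_1$-tree is Borel. Such a tree is:

* Aronszajn if and only if no unbounded subset of $\omega_1$ is a chain;
* Suslin if and only if no unbounded subset of $\omega_1$ is a chain or an antichain;
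* special if and only if some map $\omega_1\to\omega$ separates all distinct comparable nodes;
* Kurepa if and only if every $\omega_1$-sequence of subsets of $\omega_1$ omits some uncountable branch.

These conditions are $\Pi^1_1$, $\Pi^1_1$, $\Sigma^1_1$ and $\Pi^1_2$, respectively. ∎

**Proof of Theorem B.** Take a $\diamondsuit^+$-sequence with each $\mathcal A_\alpha$ closed under finite intersections. Let $D_\alpha=\emptyset$ if $\alpha\in X$, and $D_\alpha=\mathcal A_\alpha$ otherwise. Put $B^X=B(D)$ and $S^X=S(D)$.

If $X$ is stationary, so is $Z(D)$. Otherwise, let $E$ be a club of limit ordinals disjoint from $X$, and let $C$ be the club that $\diamondsuit^+$ provides for $E$. Then $C\cap E$ is a thread. Apply Proposition 1. ∎

## 3. From systems to trees

We prove Proposition 1. Fix a $\diamondsuit^*$-sequence $(\mathcal A_\beta)$, independently of $D$. In each construction, the definition of level $\beta$ will consult only the $D_\alpha$ with $\alpha\le\beta$. This gives the required dependence on $D$.

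### 3.1. The tree $K(D)$

Let
$$K(D)=\{t\in2^{<\omega_1}: t^{-1}\{1\}\text{ is guessed}\}.$$
This set is closed under restriction, under appending one digit, and under appending countably many zeros.

An infinite guessed set $c\subseteq\beta<\omega_1$ has a largest limit point $\alpha\le\beta$, so it is the union of a member of $D_\alpha$ and a finite set. Hence the levels are countable, and $K(D)$ is a binary tree. The unions of its uncountable branches are exactly the characteristic functions of guessed sets. This proves (1).

### 3.2. The common part of $B(D)$ and $S(D)$

Both trees are built by recursion. Start with the empty sequence, and at successor steps give every node both of its immediate successors.

Let $\beta$ be a limit. A *path* is an element of $2^\beta$ whose proper initial segments all lie in $T_{<\beta}$. For each $s\in T_{<\beta}$, choose a path $g_\beta(s)\supseteq s$ that extends a member of every maximal antichain of $T_{<\beta}$ whose set of codes belongs to $\mathcal A_\beta$. Such a path exists: meet these countably many antichains one at a time, while raising the heights cofinally in $\beta$.

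In both trees, $T_\beta$ will be a countable set of paths containing an extension of each node of $T_{<\beta}$. So both will be binary trees. Both will also obey the rule
$$D_\beta=\emptyset\quad\Longrightarrow\quad T_\beta=\{g_\beta(s):s\in T_{<\beta}\}.\tag{G}$$

This rule implies (2). Let $W$ be a maximal antichain of $T$. For club many $\beta$, the nodes of $T_{<\beta}$ are exactly those with codes below $\beta$, and $W\cap T_{<\beta}$ is a maximal antichain of $T_{<\beta}$ whose set of codes lies in $\mathcal A_\beta$. Take such a $\beta$ in $Z(D)$. By (G), every node of height at least $\beta$ properly extends a member of $W$. Thus $W\subseteq T_{<\beta}$, and $W$ is countable. Since every node splits, an uncountable branch would yield an uncountable antichain. So $T$ is Suslin.

It remains to define the limit levels and prove (3). For $B(D)$ we follow low numbers, and for $S(D)$ we avoid them.

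### 3.3. The tree $B(D)$

The *greedy sequence* along a set $c$ of ordinals is defined by recursion on $\xi\in c$. Its term $t_\xi$ is the node of $T_\xi$ with least number among those extending all earlier terms. If there is no such node, the recursion fails.

At a limit $\beta$, let $T_\beta$ consist of:

* the paths $g_\beta(s)$, for $s\in T_{<\beta}$;
* the union of the greedy sequence along $c$, for each $c\in D_\beta$ that is cofinal in $\beta$ and along which the recursion does not fail.

This level is countable and obeys (G).

Let $C$ be a thread, and suppose that the greedy sequence along $C$ is defined below $\beta\in C$. If $C\cap\beta$ is empty or has a maximum, then $t_\beta$ exists because nodes extend to all higher levels. Otherwise $C\cap\beta$ is cofinal in $\beta$ and belongs to $D_\beta$, so we put the union of the earlier terms into $T_\beta$. The recursion therefore never fails, and it produces an uncountable branch.

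### 3.4. The tree $S(D)$

Call a set *small* if it is a finite union of guessed sets of limit ordinals. For $F$ small and $n<\omega$, write $s\le_{F,n}t$ if $s\subseteq t$ and
$$\nu(t\restriction\xi)\ge n\quad\text{for all }\xi\in F\text{ with }|s|<\xi\le|t|.$$
This relation is reflexive and transitive. We maintain one inductive hypothesis:

> $(*)_\beta$ For every small $F$, every $n<\omega$ and every $s\in T_{\le\beta}$, there is $t\in T_\beta$ with $s\le_{F,n}t$.

It holds at $0$. It passes from $\beta$ to $\beta+1$ because small sets contain no successor ordinals.

**The limit step.** Let $\beta$ be a limit. List those members of $D_\beta$ that are guessed sets of limit ordinals. For $i<\omega$, let $F_i$ be the union of the first $i$ of them, or of all of them if there are fewer. The sets $F_0\subseteq F_1\subseteq\cdots$ are small. If $c$ is a guessed set of limit ordinals, then $c\cap\beta$ is either bounded in $\beta$ or on our list. Hence, for every small $F$,
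$$F\cap(\eta,\beta)\subseteq F_m\quad\text{for all sufficiently large }\eta<\beta\text{ and }m<\omega.\tag{3.1}$$

For each $s\in T_{<\beta}$ and $m<\omega$, use the inductive hypothesis to choose a chain
$$s=s_m\ \le_{F_m,\,m}\ s_{m+1}\ \le_{F_{m+1},\,m+1}\ s_{m+2}\ \cdots$$
in $T_{<\beta}$ with heights cofinal in $\beta$. If $D_\beta=\emptyset$, then all the $F_i$ are empty, and we choose the chain along $g_\beta(s)$. Let $b(s,m)$ be the union of the chain, and put
$$T_\beta=\{b(s,m):s\in T_{<\beta},\ m<\omega\}.$$
This level is countable and obeys (G). Since the $F_i$ increase,
$$\nu(b(s,m)\restriction\xi)\ge i\quad\text{whenever } i\ge m,\ \xi\in F_i\text{ and }\xi>|s_i|.\tag{3.2}$$

**Verification of $(*)_\beta$.** Let $F$, $n$ and $s$ be given; we may assume $|s|<\beta$. Take $\eta\ge|s|$ and $m\ge n$ as in (3.1). By $(*)_\eta$, there is $u\in T_\eta$ with $s\le_{F,n}u$.

For $k<\omega$, let $u_k$ be $u$ followed by $k$ zeros and a one. These nodes are pairwise incomparable, and $u\le_{F,n}u_k$. The paths $b(u_k,m)$ are therefore distinct. Since $\nu$ is injective on $T_\beta$, one of them, say $t=b(u_k,m)$, has $\nu(t)\ge n$. By (3.1) and the case $i=m$ of (3.2), we have $u_k\le_{F,n}t$. Hence $s\le_{F,n}t$, and the construction is complete.

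**A thread makes the tree special.** Let $C$ be a thread. We claim that, for each node $t$ and each $n$, only finitely many $\xi\in C\cap|t|$ satisfy $\nu(t\restriction\xi)=n$.

Otherwise, let $\beta\le|t|$ be the supremum of the first $\omega$ such ordinals. Then $t\restriction\beta$ is one of the paths $b(s,m)$ chosen at stage $\beta$. Apply (3.1) to the small set $C$, and then (3.2) with a large $i>n$. We get $\nu(t\restriction\xi)>n$ for all $\xi\in C\cap\beta$ above some ordinal less than $\beta$. This is a contradiction.

Give each node $u$ with $|u|\in C$ the colour
$$f(u)=\bigl(\nu(u),\ \#\{\xi\in C\cap|u|:\nu(u\restriction\xi)=\nu(u)\}\bigr)\in\omega\times\omega .$$
Distinct comparable nodes get different colours: if their numbers agree, the higher node has the larger second coordinate.

For any $t$ with $|t|\ge\min C$, let $t^-$ be its restriction to the largest $\xi\in C$ with $\xi\le|t|$. The map $t\mapsto t^-$ has countable fibres, so there is an $\omega$-valued function $e$ that is injective on each fibre. If two comparable nodes have the same value of $(f(t^-),e(t))$, then they have the same $t^-$, and hence are equal. Only countably many nodes lie below level $\min C$. So $S(D)$ is a countable union of antichains.

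This proves Proposition 1. ∎

## 4. From formulas to systems

Assume $V=L$, and write $\Lambda=L_{\omega_2}=H(\omega_2)$.

### 4.1. Hulls

A *model* is a set $L_\gamma$ satisfying ZF without Power Set, together with "$\omega_1$ exists". A model $M$ is an *$\alpha$-model* if $\omega_1^M=\alpha$. Of any two distinct models, one is an element of the other. Each $\alpha<\omega_1$ is countable in some countable $L_\gamma$. So there are only countably many $\alpha$-models, and each is countable.

Let $\operatorname{Hull}^M(Y)$ be the set of elements definable in $M$ from parameters in $Y$. It is an elementary submodel of $M$, since $M$ has a definable well-order. For $p\in M$, put
$$C(M,p)=\{\xi<\omega_1^M:\operatorname{Hull}^M(\xi\cup\{p\})\cap\omega_1^M=\xi\}.$$
If $M\in M'$ are models, then $M'$ contains the satisfaction relation of $M$. Consequently
$$C(M,p)\in M',\quad\text{and}\quad\operatorname{Hull}^M(\{p\})\text{ is countable in }M'.\tag{4.1}$$

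We use the following textbook facts about hulls and condensation [3]. For $p\in\Lambda$, the set $C(\Lambda,p)$ is a club of limit ordinals. Let $\alpha$ belong to it, let $H=\operatorname{Hull}^\Lambda(\alpha\cup\{p\})$, and let $\pi:H\to\bar H$ be the transitive collapse. Then:

* $\bar H$ is an $\alpha$-model;
* $\alpha$ is a limit point of every unbounded subset of $\omega_1$ that belongs to $H$;
* $\pi(a)=a\cap L_\alpha$ for every $a\in H$ with $a\subseteq L_{\omega_1}$. In particular, $\pi(c)=c\cap\alpha$ for $c\subseteq\omega_1$ in $H$, and $\pi(x)=x\restriction\alpha$ for $x\in\omega_1^{\omega_1}\cap H$.

**Lemma 3.** *With this notation:*

*(a) $C(\Lambda,p)\cap\alpha=C(\bar H,\pi(p))$.*

*(b) If $\alpha=\min C(\Lambda,p)$, then $\bar H$ is the largest $\alpha$-model.*

*Proof.* (a) For $\xi<\alpha$, the hull of $\xi\cup\{p\}$ is the same in $H$ as in $\Lambda$. The map $\pi$ carries it onto the hull of $\xi\cup\{\pi(p)\}$ in $\bar H$, and is the identity on $H\cap\omega_1=\alpha$.

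(b) The least element of $C(\Lambda,p)$ is the ordinal $\operatorname{Hull}^\Lambda(\{p\})\cap\omega_1$. So $H=\operatorname{Hull}^\Lambda(\{p\})$, and therefore $\bar H=\operatorname{Hull}^{\bar H}(\{\pi(p)\})$. By (4.1), every larger model sees that $\bar H$ is countable, and hence that $\alpha$ is countable. ∎

### 4.2. Proof of Proposition 2

Write $A=\{x:\forall y\,\exists z\,(x,y,z)\in P\}$ with $P$ closed. If $A$ is $\Sigma^1_1$, choose $P$ so that membership does not depend on $y$. Let
$$R=\{(x\restriction\xi,y\restriction\xi,z\restriction\xi):(x,y,z)\in P,\ \xi<\omega_1\}\subseteq L_{\omega_1}.$$
Then $x\in A$ if and only if $\Lambda\models\varphi(x,R)$, where $\varphi(x,R)$ is the formula
$$\forall y:\omega_1\to\omega_1\ \ \exists z:\omega_1\to\omega_1\ \ \forall\xi<\omega_1\ \ (x\restriction\xi,y\restriction\xi,z\restriction\xi)\in R .$$

Say that an $\alpha$-model *accepts* $x$ if it contains $x\restriction\alpha$ and $R\cap L_\alpha$ and satisfies $\varphi(x\restriction\alpha,R\cap L_\alpha)$. Define
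$$D^x_\alpha=\{C(M,r): M\text{ is an $\alpha$-model accepting }x,\ r\in M\}.$$
This family is countable and depends only on $x\restriction\alpha$.

**Suppose $x\in A$.** Given a club $E$, let $C=C(\Lambda,(x,R,E))$. Then $C\subseteq E$. For each $\alpha\in C$, the corresponding collapse $\bar H$ accepts $x$ by elementarity, so $C\cap\alpha\in D^x_\alpha$ by Lemma 3(a). Thus every club contains a thread.

Given any $\aleph_1$ clubs, the limit points of their diagonal intersection form a club that contains none of them. So there are at least $\aleph_2$ threads. This proves (1).

**Suppose $x\notin A$.** Fix $y$ such that no $z$ satisfies $(x,y,z)\in P$. For an arbitrary $q\in\Lambda$, put $p=(x,R,y,q)$ and $\alpha=\min C(\Lambda,p)$, and let $\pi:H\to\bar H$ be the corresponding collapse. Then
$$\text{no $\alpha$-model accepting $x$ contains }y\restriction\alpha.\tag{4.2}$$
Indeed, such a model would contain some $z:\alpha\to\alpha$ with $(x\restriction\xi,y\restriction\xi,z\restriction\xi)\in R\cap L_\alpha$ for all $\xi<\alpha$. By Lemma 3(b), $z\in\bar H$. But $\bar H$ contains no such $z$, by elementarity and the choice of $y$.

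To prove (3), note that if $A$ is $\Sigma^1_1$ we may take $y$ to be constantly zero. Then every $\alpha$-model contains $y\restriction\alpha$, so (4.2) gives $D^x_\alpha=\emptyset$. If $q$ is a club, then $\alpha\in q$. Hence $Z(D^x)$ meets every club.

To prove (2), fix a model $N=L_\gamma\prec\Lambda$ with $\gamma<\omega_2$ and $y\in N$. Since $|N|=\aleph_1$, it suffices to show that every guessed set $c$ belongs to $N$. If $c$ is bounded, then $c\in L_{\omega_1}\subseteq N$.

If $c$ is unbounded, take $q=(N,c)$. Then $\alpha$ is a limit point of $c$, so $c\cap\alpha=C(M,r)$ for some $\alpha$-model $M$ accepting $x$ and some $r\in M$. By elementarity and absoluteness of satisfaction, $\pi(N)$ is a model containing $y\restriction\alpha$. By (4.2), $M$ does not contain $y\restriction\alpha$. Hence $M\in\pi(N)$, and (4.1) gives
$$\pi(c)=c\cap\alpha=C(M,r)\in\pi(N).$$
Therefore $c\in N$. ∎
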